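\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Equilibrium states of antiferromagnetic spinor gases in optical lattices of arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unmagnetized antiferromagnetic spin-1 Bose-Hubbard gas has no broken-axisymmetry phase in thermal equilibrium. This holds for every lattice depth, temperature, filling, repulsion, and positive quadratic Zeeman energy. Transverse spin and nematic correlations decay exponentially, the $m_F=\pm1$ atoms never condense, and the transverse magnetization obeys an optimal finite-size inequality. We also derive an exact formula for the $m_F=0$ population, which replaces the phenomenological model used for steady states of lattice-confined sodium condensates. It yields rigorous counterparts of the observed dependence on magnetic field and lattice depth without any breaking of axisymmetry.
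\end{abstract}

\maketitle

Spinor Bose gases in optical lattices combine magnetism with superfluidity and allow both to be tuned into a strongly correlated regime~\cite{RMP}. One of their characteristic states is the broken-axisymmetry (BA) phase, in which the gas spontaneously selects a direction transverse to the magnetic field. Mean-field theory finds this phase in ferromagnetic condensates~\cite{Murata}, and in antiferromagnetic condensates that carry a magnetization $m\neq0$~\cite{Jacob}. A lattice can deplete the condensate almost entirely, so mean-field theory cannot decide which phases survive there.

Zhao \textit{et al.}~\cite{Zhao} explored this regime with sodium atoms in a two-dimensional (2D) lattice. The steady-state fraction $\rho_0$ of $m_F=0$ atoms varied sigmoidally with the lattice depth and exponentially with the quadratic Zeeman energy $q_B$, and it approached $(1-|m|)/3$ in deep lattices. They identified the appearance of $0<\rho_0<1$ at $m=0$ as a polar-BA transition. Their phenomenological model assigns $\rho_0=1$ and $\rho_0=1/3$ to two regions of momentum space. Related phase diagrams have been obtained by Hartree-Fock theory~\cite{HF}, quantum Monte Carlo~\cite{QMC}, and further experiments~\cite{Jiang,Frapolli}. Rigorous results, however, are scarce. Katsura and Tasaki~\cite{KT} determined the ground-state spin and level ordering at $q_B=0$, but only uniqueness and a sign rule at $q_B\ne0$. Tasaki~\cite{Tasaki} bounded the ground-state value of $1-\rho_0$ by the spin-\textit{independent} mean-field energy per atom divided by $q_B$, and posed the problem of exploiting the antiferromagnetic sign of the interaction. General clustering theorems for lattice bosons require high temperature or weak tunneling~\cite{Ueltschi99,Tong}.

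In this paper, we treat the equilibrium problem for the full spin-1 Bose-Hubbard model. First, we exclude BA order and condensation of $m_F=\pm1$ atoms at $m=0$, with no small parameter. Second, we obtain an optimal bound on the transverse magnetization of a finite cloud. Third, we express $\rho_0$ exactly through the lengths of world-line loops and bound its dependence on field, magnetization, and lattice depth. We also extend the level ordering of Ref.~\cite{KT} to $q_B>0$. We state the results first and then derive them.

We consider $N$ atoms on a finite connected lattice $\Lambda$ with filling $n=N/|\Lambda|$ and at most $z$ neighbors per site:
\begin{align}
H={}&-\sum_{\langle ij\rangle,\sigma}J_{ij}(a^\dagger_{i\sigma}a_{j\sigma}+{\rm H.c.})+\sum_iV_in_i\nonumber\\
&+\sum_i\Big[\frac{U_0}{2}n_i(n_i-1)+\frac{U_2}{2}(\mathbf S_i^2-2n_i)\Big]\nonumber\\
&+q_B(N_++N_-)-pM. \label{H}
\end{align}
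Here $N_\sigma$ counts atoms with $m_F=\sigma$, $\rho_\sigma=\av{N_\sigma}/N$, $M=N_+-N_-$, and $m=\av M/N$. We assume $0<J_{ij}\le J_*$, $U_0>0$, $U_2\ge0$, and $q_B>0$. The trap $V_i$ is arbitrary. A 2D lattice is represented by dividing each of its tubes into cells. We set $U=U_0+U_2$, $k_B=1$, and $\beta=1/T$.

We use two Gibbs ensembles. In the $p$ ensemble, the multiplier $p$ fixes the mean magnetization, and $m=0$ means $p=0$. There we put $\Delta=q_B-|p|$ and $\kappa=1$. In the $M=0$ ensemble, the magnetization vanishes exactly. There we put $p=0$, $\Delta=q_B$, and $\kappa=2^{\lfloor T\ln2/q_B\rfloor}$. Applying our results to an experiment requires its steady state to be thermal.

Our main result holds in both ensembles whenever $\Delta>0$. Let $O$ and $O'$ both equal $a_+$, or both equal $a_-$, or each have the form $a^\dagger_\sigma a_{\sigma'}$ with $\sigma\neq\sigma'$. For sites $i,j$ at lattice distance $R\ge1$,
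\begin{equation}
|\av{O_i^\dagger O'_j}|\le\kappa\bar n^2e^{-\Delta\delta R}+\frac{4}{U_0\delta}\,e^{-R}. \label{decay}
\end{equation}
The positive constants $\bar n$ and $\delta$ are given in Eqs.~(\ref{nbar}) and~(\ref{delta}). They are independent of system size at fixed $n$ and $\max|V_i|$, and have finite positive limits as $T\to0$.

The bilinears $a^\dagger_\sigma a_{\sigma'}$ span all transverse spin and nematic components, so none of these has long-range order. For $\Lambda\subset\mathbb Z^d$, Eq.~(\ref{decay}) also bounds the row sums of the $m_F=\pm1$ one-body density matrices, and hence their eigenvalues, by a size-independent constant $C$. Any condensate is therefore purely $m_F=0$. If $D$ is the fraction of atoms outside the condensate orbital, then $\rho_0\ge1-D-2C/N$.

Our second result concerns the total transverse spin, $S_\perp^2=S_x^2+S_y^2$. For $|p|<q_B$,
\begin{equation}
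\av{S_\perp^2}\le N\sum_{\sigma=\pm1}(\rho_0-\rho_\sigma)\coth\frac{q_B-\sigma p}{2T}. \label{sharp}
\end{equation}
Equality holds at $U_2=0$, whatever the tunneling, trap, and repulsion, so the bound is optimal. At $m=0$ it reads
\begin{equation}
\av{S_\perp^2}\le N(3\rho_0-1)\coth(q_B/2T). \label{sharp0}
\end{equation}
In the $M=0$ ensemble the right side is replaced by $2\kappa N\coth(q_B/2T)$. For $N=7\times10^4$ and $q_B/h=42$~Hz~\cite{Zhao}, Eq.~(\ref{sharp0}) limits the rms transverse spin per atom to $0.054$ at any $T\le100$~nK. A coherent spinor with $m=0$ and $\rho_0=1/3$ could reach $0.94$.

Our third result describes the populations. In the $p$ ensemble at $m=0$,
\begin{equation}
\rho_0=\int\frac{P(d\ell)}{1+2e^{-q_B\ell}}, \label{exact}
\end{equation}
where $P$ is the probability distribution of the imaginary-time lengths $\ell>0$ of the loops constructed below. It depends on $T$ and on all parameters of $H$. Loops with $q_B\ell\gg1$ contribute $\rho_0\simeq1$, and those with $q_B\ell\ll1$ contribute $\rho_0\simeq1/3$. The two values postulated in Ref.~\cite{Zhao} thus emerge as limits of one exact expression.

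Let $\nu=\sum_i\av{n_i^2}/N$, and define the singlet-pair energy per atom,
\begin{equation}
\eta=\frac{U_2}{2N}\sum_i\av{n_i(n_i+1)-\mathbf S_i^2}\le\frac{U_2(\nu+1)}{2}.
\end{equation}
Equation~(\ref{exact}) leads to
\begin{equation}
\rho_0>\frac13,\qquad 1-\rho_0\le\frac{2}{e^{q_B/T}+2}+\frac{\eta}{q_B}. \label{field}
\end{equation}
The thermal term falls exponentially with $q_B$. The remaining term has the form of Tasaki's bound, with $U_2$ taking the place of $U_0$. For sodium, $U_2/U_0\simeq0.036$~\cite{Zhao}. For every $p$ we further find
\begin{equation}
\rho_0\ge\frac{1-|m|}{3}-\frac{2\eta}{3(q_B+|p|)}. \label{floor}
\end{equation}
The empirical deep-lattice law is thus a universal floor, up to a correction of order $\eta/q_B$.

To exhibit the dependence on lattice depth, we take a periodic cubic lattice with $V_i=0$ and $p=0$, tunneling $J$ between tubes, and tunneling $J_z$ along them. For this statement only, $N$ is distributed grand canonically and the symbol denotes its mean. Let $\epsilon_{\mathbf k}=4J\sum_{\alpha=x,y}\sin^2(k_\alpha/2)+4J_z\sin^2(k_z/2)$, and let a bar denote the Brillouin-zone average. For every integer $L\ge0$,
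\begin{align}
1-\rho_0\le{}&\frac{\eta}{q_B}+\frac{2}{e^{\beta q_B(L+1)}+2}\nonumber\\
&+\frac2n\sum_{w=1}^Le^{\beta w(2Un-q_B)}\,\overline{e^{-\beta w\epsilon_{\mathbf k}}}, \label{shallow}
\end{align}
while
\begin{equation}
(3\rho_0-1)^2\le\frac{\nu+1}{T}\sqrt{(q_B+4J)(q_B+4J+4J_z)}. \label{deep}
\end{equation}
The quantity $\nu$ is bounded independently of $J$ and $q_B$:
\begin{equation}
U_0(\nu-1)\le2Un+2U_2+T(1+3/n). \label{nu}
\end{equation}
In a large system the sum in Eq.~(\ref{shallow}) vanishes as $J\to\infty$ for each $L$. Then $\rho_0$ lies within $\eta/q_B$ of one. When $q_B+4J$ is small, Eq.~(\ref{deep}) instead forces $\rho_0$ toward $1/3$. For small $q_B$ and $\eta\ll q_B$, reducing $J$ at fixed $T>0$ therefore carries the gas between the two observed plateaus. Axisymmetry stays unbroken throughout.

We begin the derivations with a loop representation. It combines Feynman's permutation cycles, whose relation to spin is known for spin-independent forces~\cite{Suto,EL}, with the reconnections used for quantum spin models~\cite{Toth,AN,Ueltschi13}. We replace $a_{i-}$ by $-a_{i-}$, which implements the sign rule of Ref.~\cite{KT}. The interaction becomes $\frac U2\sum_in_i(n_i-1)-G$, with
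\begin{equation}
G=\frac{U_2}{2}\sum_iA_i^\dagger A_i,\qquad A_i=a_{i0}^2+2a_{i+}a_{i-},
\end{equation}
and $\av G=N\eta$. Since $U_2\ge0$, all Fock-basis matrix elements of $e^{-\tau H}$ are nonnegative. In first quantization, $G$ is the sum of $U_2|\chi\rangle\langle\chi|$ over pairs of atoms on a common site, where $|\chi\rangle=\sum_\sigma|\sigma,-\sigma\rangle$.

Write the partition function as $Z=(N!)^{-1}\sum_\pi\Tr(\pi e^{-\beta H})$, with $\pi$ a permutation, and expand in the tunneling and in $G$. A spinless configuration consists of $N$ world lines on $[0,\beta]$, closed up by $\pi$, and finitely many pair events generated by $G$. Its weight $d\Omega\ge0$ contains $1/N!$, a factor $J_{ij}d\tau$ per hop, a factor $U_2d\tau$ per event, and $\exp\{-\int d\tau\sum_i[V_in_i+Un_i(n_i-1)/2]\}$.

At each event we cut both lines, join the two earlier ends into a cap, and join the two later ends into a cup. This produces closed loops $\gamma$, which we orient arbitrarily. Each has a total imaginary-time length $\ell_\gamma$ and a temporal winding number $w_\gamma$, with $\ell_\gamma\ge\beta|w_\gamma|$ and $\sum_\gamma\ell_\gamma=\beta N$. The operator $|\chi\rangle\langle\chi|$ requires only that the two spins at a cap, and the two at a cup, be opposite. The product of $m_F$ and the direction of travel in time is therefore a constant label $s_\gamma\in\{0,\pm1\}$ on each loop, and $M=\sum_\gamma s_\gamma w_\gamma$. A loop has Zeeman weight $\exp(-q_B\ell_\gamma s_\gamma^2+\beta pw_\gamma s_\gamma)$. Summing over labels gives
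\begin{equation}
Z=\int d\Omega\prod_\gamma\big[1+2e^{-q_B\ell_\gamma}\cosh(\beta pw_\gamma)\big]. \label{loops}
\end{equation}
Since $\rho_0$ is the mean fraction of the total length with label zero, Eq.~(\ref{exact}) follows. Here $P$ is the length distribution of the loop through a uniformly chosen point of the world lines.

Fixing $M$ couples the labels, and we control this coupling as follows. For any collection of loops at $p=0$, let $\zeta(M)$ be the total Zeeman weight of the labelings with magnetization $M$. Then, with the $\kappa$ of the $M=0$ ensemble,
\begin{equation}
\zeta(M)\le\kappa\,\zeta(0). \label{kappa}
\end{equation}
Indeed, $\zeta(M)$ is a Fourier coefficient of $\prod_{w\ge0}f_w(\theta)$, where $f_w=\prod_{|w_\gamma|=w}(1+2e^{-q_B\ell_\gamma}\cos w\theta)$. We have $f_w\ge0$ if $w=0$ or $\beta q_Bw\ge\ln2$. At most $\lfloor T\ln2/q_B\rfloor$ other values of $w$ remain. For these $f_w\ge-1$, because the factors are all positive when $\cos w\theta\ge0$ and all lie in $[-1,1]$ otherwise. Replace each such $f_w$ by $f_w+1$. The Fourier coefficients of $f_w$ are nonnegative and its constant term is at least one, so each replacement multiplies every coefficient by a number in $[1,2]$. The new product is a nonnegative function, whose largest Fourier coefficient is the constant one. This proves Eq.~(\ref{kappa}).

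The proof of Eq.~(\ref{decay}) needs a bound on site occupations that is stable under local perturbations. Put $\lambda=90z$ and $v=\max|V_i|+2\lambda J_*+U_0/4$. Consider any $H'=H-W$ with
\begin{equation}
W=\sum_i(b_in_i+c_in_i^2), \label{W}
\end{equation}
where $0\le b_i\le2\lambda J_*$ and $0\le c_i\le U_0/4$. This has the form of Eq.~(\ref{H}), with repulsions $U_{0i}\in[U_0/2,U_0]$ and potentials $|V'_i|\le v$. We claim that in either ensemble of $H'$ with $\Delta>0$, we have $\av{n_i^2}\le\bar n^2$, where
\begin{equation}
\bar n=1+\frac{2}{U_0}\big(2U_2+zJ_*+2v+Un+6\kappa Tn\big). \label{nbar}
\end{equation}

To prove the claim, let $Z_{N'}$ be the partition function of $H'$ for $N'\le N$ atoms. Keep only those terms in which the last atom has $m_F=0$, closes on itself, and has no hops or pair events. Jensen's inequality for the sum over its site gives
\begin{equation}
Z_{N'}\ge n^{-1}e^{-\beta(v+Un)}Z_{N'-1}. \label{ratio}
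\end{equation}
Next take $a=a_{i\sigma}$. Insert energy eigenstates, and apply $E\le\mu+Te^{\beta(E-\mu)}$ to the energy $E$ removed by $a$. For any $\mu$, this gives an inequality of energy-entropy type~\cite{FV}:
\begin{equation}
-\av{a^\dagger[H',a]}\le\mu\av{a^\dagger a}+\frac{Te^{-\beta\mu}}{Z_{N'}}\Tr_{N'-1}(e^{-\beta H'}aa^\dagger). \label{EE}
\end{equation}
We use $aa^\dagger\le n_i+1$, which depends only on the spinless configuration. In the $M=0$ ensemble the last trace runs over $M=-\sigma$, and Eq.~(\ref{kappa}) returns it to $M=0$ at the cost of a factor $\kappa$.

Let $y$ be the largest of $1$ and the values $\av{n_i^2}^{1/2}$ over all $i$ and $N'\le N$. Choose $\mu=v+Un$ and sum Eq.~(\ref{EE}) over $\sigma$. By Eq.~(\ref{ratio}), the right side is at most $(\mu+6\kappa Tn)y$. The left side is the expectation of
\begin{equation*}
-\sum_{j,\sigma}J_{ij}a^\dagger_{i\sigma}a_{j\sigma}+V'_in_i+U_{0i}n_i(n_i-1)+U_2(\mathbf S_i^2-2n_i)
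\end{equation*}
plus a nonnegative Zeeman term. It is at least $\frac12U_0\av{n_i^2}-(\frac12U_0+2U_2+zJ_*+v)y$. If $y>1$, choosing the maximizing $i$ and $N'$ gives $y\le\bar n$. The case $y=1$ is immediate.

We now prove Eq.~(\ref{decay}). As Bj\"ornberg and Ueltschi did for Heisenberg magnets~\cite{BU} (see also Ref.~\cite{LT}), we separate long arcs, which cost Zeeman energy, from short arcs, which must hop unusually fast. They control the latter by Poisson domination of the bond events. Bosonic hopping rates are unbounded, so we use H\"older's inequality and Eq.~(\ref{nbar}) instead.

Let $B=O_i^\dagger O'_j$. We may assume that $B$ conserves $M$, since otherwise $\av B=0$. Divide the time circle into $K$ windows $I_k=[k\delta,(k+1)\delta)$, with
\begin{equation}
\delta=\beta/K,\qquad K=\big\lceil\beta(2\lambda J_*\bar n+U_0\bar n^2/2)\big\rceil. \label{delta}
\end{equation}
Insert $B$ into the expansion at a time $t$, and average over $t\in I_0$. The result is $Z\av B$, and every term is nonnegative.

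Every term contains an arc with nonzero label that joins $(j,t)$ to $(i,t)$. If $B=a^\dagger_{i\pm}a_{j\pm}$, it transports one atom from $j$ to $i$, and the arc is the remainder of that atom's loop. In the bilinear case, $B$ changes the label at one point on site $i$ and at one point on site $j$. A closed loop cannot change its label exactly once, so both points lie on the same loop. Its two arcs have different labels, determined by $B$. We select one with a nonzero label by a fixed rule.

If the selected arc has length at least $R\delta$, its loop has Zeeman weight at most $e^{-\Delta\delta R}$. Giving this entire loop the label zero produces a term of $Z\av{a^\dagger_{i0}a_{j0}}$ or $Z\av{n_{i0}n_{j0}}$ with the same spinless configuration. The sum over the other labels is unchanged in the $p$ ensemble, and is controlled by Eq.~(\ref{kappa}) in the $M=0$ ensemble. Both expectations are at most $\bar n^2$. Long arcs thus contribute at most the first term of Eq.~(\ref{decay}).

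If the arc is shorter than $R\delta$, follow it from $j$ and erase its spatial cycles. This leaves a self-avoiding path with at least $R$ bonds, which the arc crosses in order. Let $e_1,\dots,e_R$ be the first $R$ of them. Unwind time along the arc, and let $k_r\in\mathbb Z$ index the window of the crossing of $e_r$, with $k_0=0$. Then $\sum_r|k_r-k_{r-1}|\le2R$. There are at most $4^R(\sum_{k\in\mathbb Z}2^{-|k|})^R=12^R$ such sequences, and hence at most $(12z)^R$ patterns $(e_r,k_r)_{r\le R}$.

Fix a pattern. Let $Z_*$ be the weight, integrated over $t\in I_0$, of all terms with a hop on $e_r$ in window $k_r$ (mod $K$) for every $r$. Let $-\Gamma_e$ be the tunneling term of $H$ on bond $e$, and define
\begin{equation}
H_k=H-\lambda\sum_{r:\,k_r\equiv k}\Gamma_{e_r}-\frac{U_0}{4}(B+B^\dagger)\,\mathbf 1_{k=0}.
\end{equation}
The expansion of the time-ordered trace $\Tr\prod_ke^{-\delta H_k}$ has nonnegative terms. It contains each term of $Z_*$ multiplied by at least $\lambda^RU_0/4$. H\"older's inequality for traces therefore gives
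\begin{equation}
\frac{U_0}{4}\lambda^RZ_*\le\prod_{k=0}^{K-1}\big(\Tr e^{-\beta H_k}\big)^{1/K}. \label{Holder}
\end{equation}
For a bond $e=uu'$ we have $\Gamma_e\le J_*(n_u+n_{u'})$. Also $B+B^\dagger\le O_i^\dagger O_i+{O'_j}^{\dagger}O'_j\le n_i^2+n_j^2$. Each site touches at most two of the $e_r$, so $H_k\ge H-W_k$ with $W_k$ of the form~(\ref{W}). The Peierls-Bogoliubov inequality yields $\Tr e^{-\beta H_k}\le Z\exp(\beta\av{W_k}_{H-W_k})$. By Eqs.~(\ref{nbar}) and~(\ref{delta}),
\begin{equation*}
\delta\sum_k\av{W_k}_{H-W_k}\le\delta\,(2\lambda J_*\bar nR+U_0\bar n^2/2)\le R.
\end{equation*}
The right side of Eq.~(\ref{Holder}) is thus at most $Ze^R$. Summing over patterns and dividing by $Z\delta$, we bound the short arcs by $4(12ze/\lambda)^R/(U_0\delta)$. Since $12e^2<90$, this completes the proof of Eq.~(\ref{decay}).

Equation~(\ref{sharp}) follows from positivity and rotational symmetry. Let $X_i=a^\dagger_{i+}a_{i0}$ and $Y_i=a^\dagger_{i0}a_{i-}$, and let $X$ and $Y$ be their sums over sites. In our sign convention the total raising operator is $\sqrt2F$, with $F=X-Y$. Only the Zeeman terms fail to commute with it, and $[H,F]=(q_B-p)F+2q_BY$. The function $u(\tau)=\Tr(e^{-(\beta-\tau)H}X^\dagger e^{-\tau H}F)$ consequently satisfies
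\begin{equation}
\frac{du}{d\tau}+(q_B-p)u=-2q_B\Tr(e^{-(\beta-\tau)H}X^\dagger e^{-\tau H}Y)\le0. \label{ode}
\end{equation}
The sign holds because all four matrices have nonnegative entries. Integration gives $\av{FX^\dagger}\le e^{-\beta(q_B-p)}\av{X^\dagger F}$. With $[X^\dagger,F]=N_0-N_+$, this becomes
\begin{equation*}
\av{\{F,X^\dagger\}}\le N(\rho_0-\rho_+)\coth[(q_B-p)/2T].
\end{equation*}
Exchanging $m_F=\pm1$ and reversing $p$ gives the corresponding bound on $-\av{\{F,Y^\dagger\}}$. Their sum is Eq.~(\ref{sharp}), because $S_\perp^2=\{F,F^\dagger\}$. At $U_2=0$ each $N_\sigma$ is conserved, so the trace in Eq.~(\ref{ode}) vanishes and equality holds.

For the $M=0$ ensemble, we restrict the traces in Eq.~(\ref{ode}) to a single sector. With $g_M=\Tr_M(e^{-\beta H}FX^\dagger)$, we obtain $g_{M+1}\le e^{-\beta q_B}(g_M+N\Tr_Me^{-\beta H})$. Iterating from $g_{-N}=0$ and using Eq.~(\ref{kappa}) gives $\av{FX^\dagger}\le\kappa N/(e^{\beta q_B}-1)$. The stated bound follows from $\av{S_\perp^2}=4\av{FX^\dagger}+2\av{N_0-N_+}$.

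The same commutator orders the lowest energies $E_M$ of the magnetization sectors at $p=0$:
\begin{equation}
E_{M+1}-E_M\ge q_B,\qquad 0\le M<N. \label{gap}
\end{equation}
For $U_2>0$, each sector has a unique ground state, with strictly positive amplitudes in our basis~\cite{KT}. The matrix elements of $X$ and $Y$ between consecutive ground states are then $x_1>0$ and $x_2\ge0$. The commutator gives $(E_{M+1}-E_M)(x_1-x_2)=q_B(x_1+x_2)$, so $|E_{M+1}-E_M|\ge q_B$. The difference is continuous in $q_B$, and it is positive for large $q_B$, where $E_M=q_BM+O(1)$. This proves Eq.~(\ref{gap}), and $U_2=0$ follows by continuity. In particular, the $p=0$ ensemble tends to the $M=0$ ground state as $T\to0$.

We turn to the populations. The bound $\rho_0>1/3$ is immediate from Eq.~(\ref{exact}). That equation also says that $\beta N(1-\rho_0)$ is the mean of $\sum_\gamma2\ell_\gamma/(e^{q_B\ell_\gamma}+2)$. Each term is at most $1/q_B$. Caps and cups alternate along a loop, so every loop that touches a pair event contains a cap. The mean number of caps is the mean number of events, $\beta\av G=\beta N\eta$. These loops therefore contribute at most $\eta/q_B$ to $1-\rho_0$. Every other loop is a permutation cycle of $w\ge1$ atoms, with $\ell=\beta w$. Cycles with $w>L$ contribute at most $2/(e^{\beta q_B(L+1)}+2)$. Taking $L=0$ proves Eq.~(\ref{field}).

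For Eq.~(\ref{floor}) we may take $p\ge0$, so that $m\ge0$. Let $\mathcal U$ be the unitary that exchanges $m_F=0$ and $m_F=-1$. It leaves every term of $H$ unchanged except $G$ and $(q_B+p)N_-$. No unitary lowers the energy of a Gibbs state, and $G\ge0$. Hence
\begin{equation*}
(q_B+p)\av{N_0-N_-}\ge\av{\mathcal U^\dagger G\,\mathcal U}-\av G\ge-N\eta.
\end{equation*}
Equation~(\ref{floor}) follows from $2(\rho_0-\rho_-)=3\rho_0-1+m$.

For Eq.~(\ref{shallow}) it remains to count the cycles with $w\le L$. We remove one such cycle and discard its repulsion energy, which is nonnegative. At fixed $N$, the mean number of $m_F=\pm1$ atoms in $w$-cycles is then at most
\begin{equation*}
2\,\frac{Z_{N-w}}{Z_N}\sum_{\mathbf k}e^{-\beta w(e_0+\epsilon_{\mathbf k}+q_B)},
\end{equation*}
where $Z_N$ now refers to $H$ and $e_0$ is the bottom of the band. Grand-canonical averaging at chemical potential $\mu$ replaces the ratio by $e^{\beta\mu w}$. If $b$ annihilates a zero-momentum $m_F=0$ atom, positivity of the Gibbs double commutator gives
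\begin{align*}
0&\le\av{[b,[H-\mu\hat N,b^\dagger]]}\\
&=e_0-\mu+Un(1+\rho_0)-2U_2n\rho_0.
\end{align*}
Thus $\mu-e_0\le2Un$, which proves Eq.~(\ref{shallow}). The grand-canonical average of Eq.~(\ref{EE}) for $H$ reads $-\av{a^\dagger[H,a]}\le\mu\av{a^\dagger a}+T\av{aa^\dagger}$. Summing over $i$ and $\sigma$ gives $e_0+U_0(\nu-1)-2U_2\le\mu+T(1+3/n)$, and Eq.~(\ref{nu}) follows.

Equation~(\ref{deep}) is an application of the Mermin-Wagner method~\cite{MW}. Define $F_{\mathbf k}=\sum_je^{i\mathbf k\cdot\mathbf r_j}(X_j-Y_j)$ and $Q_{\mathbf k}=\sum_je^{i\mathbf k\cdot\mathbf r_j}(X_j+Y_j)$. Bogoliubov's inequality states that
\begin{equation*}
|\av{[F_{\mathbf k}^\dagger,Q_{\mathbf k}]}|^2\le\frac\beta2\av{\{Q_{\mathbf k},Q_{\mathbf k}^\dagger\}}\av{[F_{\mathbf k}^\dagger,[H,F_{\mathbf k}]]}.
\end{equation*}
The left side is $N^2(3\rho_0-1)^2$. The interaction commutes with $F_{\mathbf k}$. The Zeeman term contributes $q_BN(3\rho_0-1)\le2q_BN$ to the double commutator. Since the momentum distribution is even, tunneling contributes
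\begin{equation*}
\sum_{\mathbf k',\sigma}(2-\sigma^2)\av{n_{\mathbf k'\sigma}}\sum_\alpha2J_\alpha\cos k'_\alpha(1-\cos k_\alpha)\le2N\epsilon_{\mathbf k},
\end{equation*}
where $J_x=J_y=J$. The operator $\sqrt2(X_j+Y_j)$ is unitarily equivalent to the spin raising operator on site $j$, and $\mathbf S_j^2\le n_j(n_j+1)$. The zone average of $\av{\{Q_{\mathbf k},Q_{\mathbf k}^\dagger\}}$ is therefore at most $N(\nu+1)$. Hence
\begin{equation*}
(3\rho_0-1)^2\,\overline{(\epsilon_{\mathbf k}+q_B)^{-1}}\le\beta(\nu+1).
\end{equation*}
Jensen's inequality lets us replace the in-plane part of $\epsilon_{\mathbf k}$ by its mean, $4J$. With $c=q_B+4J$, the remaining average is $[c(c+4J_z)]^{-1/2}$ for infinite tubes. For finite periodic tubes it is larger, because the periodic images add positive terms. This proves Eq.~(\ref{deep}).

These results have definite limits. We do not compute the temperature reached in Ref.~\cite{Zhao}, fit its data, or prove that $\rho_0$ is monotonic between the plateaus. We do not exclude a condensation transition of the $m_F=0$ atoms, or BA order in a magnetized gas with $|p|\ge q_B$. The factor $\kappa$ is independent of $N$ but large when $T\gg q_B$, so our numerical estimate uses the $p$ ensemble. For the populations, the two ensembles are asymptotically equivalent. By Eq.~(\ref{kappa}), their partition functions at $m=0$ differ by at most a factor $\kappa(2N+1)$. They give the same $\rho_0$ wherever the limiting free energy exists and is differentiable in $q_B$.

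In conclusion, no lattice depth can induce an equilibrium BA phase in the unmagnetized antiferromagnetic spin-1 Bose-Hubbard gas at $q_B>0$. A deep lattice can nevertheless lower $\rho_0$ from nearly one to nearly $1/3$, by filling the $m_F=\pm1$ states with uncondensed atoms. The condition $0<\rho_0<1$ is therefore not evidence of broken axisymmetry. Equation~(\ref{sharp0}) can be tested by Stern-Gerlach imaging after a $\pi/2$ spin rotation. Within this model, macroscopic transverse order at $m=0$ would show that a steady state has not thermalized.

\begin{thebibliography}{99}
\bibitem{RMP} D. M. Stamper-Kurn and M. Ueda, Rev. Mod. Phys. \textbf{85}, 1191 (2013).
\bibitem{Murata} K. Murata, H. Saito, and M. Ueda, Phys. Rev. A \textbf{75}, 013607 (2007).
\bibitem{Jacob} D. Jacob \textit{et al.}, Phys. Rev. A \textbf{86}, 061601(R) (2012).
\bibitem{Zhao} L. Zhao, J. Jiang, T. Tang, M. Webb, and Y. Liu, Phys. Rev. Lett. \textbf{114}, 225302 (2015); arXiv:1412.8702.
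\bibitem{HF} Y. Kawaguchi, N. T. Phuc, and P. B. Blakie, Phys. Rev. A \textbf{85}, 053611 (2012).
\bibitem{QMC} L. de Forges de Parny and V. G. Rousseau, arXiv:1801.00449.
\bibitem{Jiang} J. Jiang \textit{et al.}, Phys. Rev. A \textbf{93}, 063607 (2016).
\bibitem{Frapolli} C. Frapolli \textit{et al.}, Phys. Rev. Lett. \textbf{119}, 050404 (2017).
\bibitem{KT} H. Katsura and H. Tasaki, Phys. Rev. Lett. \textbf{110}, 130405 (2013); arXiv:1212.6035. We use the Perron-Frobenius part of their Theorem~2, which they note remains valid with Zeeman terms.
\bibitem{Tasaki} H. Tasaki, Phys. Rev. Lett. \textbf{110}, 230402 (2013); arXiv:1302.6349. That bound is for a continuum gas at $T=0$ and allows either sign of the spin interaction.
\bibitem{Ueltschi99} D. Ueltschi, arXiv:cond-mat/9810320.
\bibitem{Tong} X.-H. Tong, T. Kuwahara, and Z. Gong, arXiv:2411.10759.
\bibitem{Suto} A. S\"ut\H{o}, J. Phys. A \textbf{26}, 4689 (1993).
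\bibitem{EL} E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. \textbf{89}, 220403 (2002).
\bibitem{Toth} B. T\'oth, Lett. Math. Phys. \textbf{28}, 75 (1993).
\bibitem{AN} M. Aizenman and B. Nachtergaele, Commun. Math. Phys. \textbf{164}, 17 (1994).
\bibitem{Ueltschi13} D. Ueltschi, J. Math. Phys. \textbf{54}, 083301 (2013); arXiv:1301.0811.
\bibitem{FV} M. Fannes and A. Verbeure, Commun. Math. Phys. \textbf{55}, 125 (1977).
\bibitem{BU} J. E. Bj\"ornberg and D. Ueltschi, J. Math. Phys. \textbf{56}, 043303 (2015); arXiv:1501.02109.
\bibitem{LT} B. Lees and L. Taggi, arXiv:2006.06654.
\bibitem{MW} N. D. Mermin and H. Wagner, Phys. Rev. Lett. \textbf{17}, 1133 (1966).
\end{thebibliography}
\end{document}
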